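\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={6.5in,10in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}

\title{Supercritical bifurcation of stationary fronts in two coupled sine-Gordon equations with an arbitrary spatial well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two coupled sine-Gordon equations whose potential is scaled by an even, monotone well. For a piecewise constant well of unit depth, Brooks, Derks and Lloyd found a pitchfork bifurcation from the front with equal components. We prove that this bifurcation occurs for wells of any depth, width and steepness, that it is always supercritical, and that the bifurcating fronts are nonlinearly stable. The proof rests on a global inequality: among all centred configurations, the front with equal components minimises the energy exactly up to the critical coupling. Beyond that value, fronts with unequal components exist for as long as the background is stable. Finally, we show that the pitchfork is not always the whole bifurcation diagram. For narrow wells, off-centre fronts of lower energy exist below the critical coupling, and the symmetric minimisers lose stability at larger coupling.
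\end{abstract}

\section{Introduction}

This paper concerns stationary fronts of the system
\begin{equation}\label{pde}
\begin{split}
\theta_{xx}-\theta_{tt}&=m(x)\sin\theta-\alpha\sin(\theta-\psi),\\
\psi_{xx}-\psi_{tt}&=m(x)\sin\psi-\alpha\sin(\psi-\theta),
\end{split}
\end{equation}
with coupling $0<\alpha<1/2$. For $\alpha>1/2$ the background state is unstable. Our only assumption on the inhomogeneity, in force throughout, is that it is a well:
\begin{equation}\label{well}
m\in L^\infty(\R)\text{ is even and non-decreasing on }(0,\infty),\qquad m(0+)<m(\infty)=1.
\end{equation}
In particular $m$ may jump and may change sign. The main examples are $m=1-d\rho$ with $d>0$, where $\rho$ is either the indicator function $\rho_0$ of $(-\Delta,\Delta)$ or the smooth hat
\[
\rho(x;\Delta,\delta)=\tfrac12\tanh\frac{\Delta+x}{\delta}+\tfrac12\tanh\frac{\Delta-x}{\delta}
=\frac{\sinh(2\Delta/\delta)}{\cosh(2\Delta/\delta)+\cosh(2x/\delta)},
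\]
with arbitrary $\Delta,\delta>0$.

For $m\equiv1$, the system describes two interacting chains of adatoms~\cite{BKK} and the two strands of DNA~\cite{Yak}. In the latter setting an inhomogeneity models a bound protein~\cite{DG}. When $\theta=\psi$, it reduces to a single inhomogeneous sine-Gordon equation. The pinned fronts of that equation and their stability are analysed in~\cite{DDKS,KDDS} for piecewise constant coefficients and in~\cite{MP} for a point defect.

In the variables $u=(\theta+\psi)/2$ and $v=(\theta-\psi)/2$, stationary solutions satisfy
\begin{equation}\label{ode}
u''=m\sin u\cos v,\qquad v''=m\sin v\cos u-\alpha\sin2v .
\end{equation}
Write $\kappa_a(x)=4\arctan e^{x+a}$ for the sine-Gordon kinks and let $\cX=(\kappa_0,0)+H^1(\R)\times H^1(\R)$. A \emph{front} is a solution of~\eqref{ode} in $\cX$, so it connects $(0,0)$ to $(2\pi,0)$. Fronts are the critical points of the energy
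\[
E_\alpha(u,v)=\int_\R \tfrac12(u'^2+v'^2)+m(1-\cos u\cos v)-\alpha\sin^2v\;dx .
\]
We call $(u,v)\in\cX$ \emph{centred} if $u(0)=\pi$, and \emph{symmetric} if $u-\pi$ is odd and $v$ is even.

Brooks, Derks and Lloyd~\cite{BDL} (see also~\cite{Bthesis}) observed numerically that a symmetric front $(u_0,0)$ undergoes a pitchfork bifurcation at a critical coupling $\alpha^*$. For $\rho=\rho_0$ they located $\alpha^*$ when $d=1$ and in the limits of large $d$ or large $\Delta$. They carried out the bifurcation analysis for $d=1$~\cite[Theorem~2]{BDL}, and showed that transverse fronts persist when the jumps are smoothed slightly. Their branch is expressed through a cubic coefficient whose sign is not established. Supercriticality and stability are supported there by simulations and left as open questions.

Our aim is to settle these questions for every well. Once a simple eigenvalue is known, the existence of a local branch is standard~\cite{CR}. The difficulty lies in the sign of the cubic coefficient. It involves the front, an eigenfunction and a resolvent, none of which is explicit in general. Moreover, it vanishes when $m\equiv1$ and $\alpha=0$, because the two kinks can then be pulled apart at no cost. An estimate valid for all wells must therefore be exact in this limit.

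We do not estimate the coefficient directly. Instead we prove a global lower bound for the energy, by writing its density as a total derivative plus non-negative terms. This is the classical calibration method, familiar for kinks from Bogomol'nyi's decomposition~\cite{Bog}. Our calibration is built from logarithmic derivatives of the front and of the eigenfunction, in the spirit of the identities in~\cite{BO,LM}. In the variables $\cos u$ and $\cos v$ a linear calibration suffices when $m\geq0$. A piecewise quadratic correction deals with wells that change sign.

We obtain four results. The main one, Theorem~\ref{t:pitch}, states that for every well there is a non-degenerate supercritical pitchfork bifurcation at some $\alpha^*\in(0,1/2)$, with nonlinearly stable bifurcating fronts. It covers all $d,\Delta>0$ and $\delta\geq0$ and needs no transversality assumption. It is deduced from Theorem~\ref{t:energy}, which says that $(u_0,0)$ is the unique centred minimiser of the energy if and only if $\alpha\leq\alpha^*$. Thirdly, Theorem~\ref{t:global} gives symmetric minimising fronts with $v\neq0$ for every $\alpha\in(\alpha^*,1/2)$. These results and the numerical diagrams in~\cite{BDL} suggest that fronts with $v\ne0$ exist only for $\alpha>\alpha^*$, and that the symmetric minimisers always remain stable. Theorem~\ref{t:narrow} disproves both statements, already for $d=1$.

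Section~\ref{s:linear} constructs $u_0$ and $\alpha^*$ and derives pointwise bounds for them. Section~\ref{s:energy} proves the energy inequality, and Section~\ref{s:pitch} applies it to the bifurcation. Section~\ref{s:global} treats couplings beyond $\alpha^*$ and Section~\ref{s:narrow} treats narrow wells. Section~\ref{s:disc} lists what remains open.

\section{The bifurcation point for an arbitrary well}\label{s:linear}

The Hessian of $E_\alpha$ at a front $(u_0,0)$ is $\operatorname{diag}(H,H-2\alpha)$, where
\[
H=-\partial_x^2+m\cos u_0
\]
acts in $L^2(\R)$ and has essential spectrum $[1,\infty)$. We first show that the Hessian becomes singular at an admissible value of the coupling.

\begin{theorem}\label{t:linear}
There is exactly one symmetric front $(u_0,0)$ with $\pi<u_0<2\pi$ on $(0,\infty)$, and $u_0'>0$. The bottom of the spectrum of $H$ is a simple eigenvalue $\lambda\in(0,1)$, with an even eigenfunction $\Psi>0$.
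\end{theorem}

We normalise $\|\Psi\|_{L^2}=1$ and set
\[
\alpha^*=\lambda/2,\qquad E^0=E_\alpha(u_0,0).
\]
Note that $E^0$ does not depend on $\alpha$. We will use the standard fact that
\begin{equation}\label{decay}
h>0,\quad h\to0,\quad h''=(c^2+o(1))h\ \text{ as }x\to\pm\infty
\quad\Longrightarrow\quad h'/h\to\mp c\qquad(c>0).
\end{equation}
We take $m$ right-continuous on $(0,\infty)$, where $dm$ is then a non-negative, non-zero measure.

\begin{proof}
Minimise $\int_0^\infty\frac12u'^2+m(1-\cos u)$ subject to $u(0)=\pi$ and $u-2\pi\in H^1$. Reflecting the values of $u$ at multiples of $\pi$, we may assume $\pi\leq u\leq2\pi$. A minimising sequence is then bounded in $2\pi+H^1$, and lower semicontinuity gives a minimiser $u_0$. By uniqueness for the initial value problem, $\pi<u_0<2\pi$ for $x>0$ and $u_0'(0)>0$. We extend $u_0-\pi$ as an odd function. On $(0,\infty)$, the derivative $u_0'$ increases while $m<0$. After that it is non-increasing, eventually strictly decreasing, and tends to zero. Hence $u_0'>0$. Everything up to the end of Section~\ref{s:energy} applies to any front as in the statement, so uniqueness will follow from Theorem~\ref{t:energy}.

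Define
\[
f=\sin\frac{u_0}2,\qquad g=-\cos\frac{u_0}2,\qquad A=f^2,\qquad T=g^2,\qquad \ell=\frac{u_0'}{2fg}\quad(x>0).
\]
These functions are positive on $(0,\infty)$, with $A+T=1$ and $\cos u_0=T-A$. Since $u_0''=-2mfg$,
\begin{equation}\label{derivs}
f'=-\ell Tf,\qquad g'=\ell Ag,\qquad T'=2\ell AT,\qquad \ell'=\ell^2(T-A)-m .
\end{equation}
It follows that $Hf=e_1f$ and $Hg=e_2g$ on $\R$, where $e_1,e_2$ are the even functions given for $x>0$ by
\[
e_1=\tfrac14u_0'^2-mA=A(\ell^2T-m),\qquad e_2=\tfrac14u_0'^2+mT=T(\ell^2A+m).
\]
On $(0,\infty)$ they satisfy
\begin{equation}\label{e12}
de_1=-A\,dm,\quad e_1(\infty)=0,\qquad de_2=T\,dm,\quad e_2(0+)>0,\quad e_2(\infty)=1 .
\end{equation}
Thus $e_1\geq0$ and $0<e_2\leq1$, with $e_1>0$ and $e_2<1$ near $x=0$.

For a compactly supported cut-off $\varphi$,
\[
\langle(H-1)(g\varphi),g\varphi\rangle=\int g^2\varphi'^2-(1-e_2)g^2\varphi^2\,dx .
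\]
This is negative if $\varphi=1$ near $0$ and $\varphi$ varies slowly enough. So the bottom of the spectrum is an eigenvalue $\lambda<1$. As a ground state it is simple, with a positive even eigenfunction. Finally,
\begin{equation}\label{lambda}
\lambda\int f\Psi\,dx=\int e_1f\Psi\,dx>0 .\qedhere
\end{equation}
\end{proof}

Put
\[
r=\Psi'/\Psi,\qquad \Gamma=r^2+\lambda,\qquad q=r+\ell T,\qquad\text{so that}\quad r'=m(T-A)-\Gamma .
\]
By~\eqref{decay}, $\ell$ and $r$ have finite limits at infinity. The monotonicity of $m$ enters the energy inequality through the following bounds.

\begin{lemma}\label{l:bounds}
On $(0,\infty)$,
\begin{enumerate}
\item[(a)] $-\ell^2A<m\leq\ell^2T$;
\item[(b)] $0<q<\ell$;
\item[(c)] $\lambda+A(m+\ell r)>0$;
\item[(d)] $\lambda(\Gamma-mT)\geq mAq^2$ wherever $m\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) restates $e_2>0$ and $e_1\geq0$.

For (b), consider the Wronskians
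\[
\omega_1=f\Psi'-f'\Psi=f\Psi q,\qquad \omega_2=g'\Psi-g\Psi'=g\Psi(\ell-q).
\]
They vanish at infinity, $\omega_1(0)=0<\omega_2(0)$, and
\[
\omega_1'=(e_1-\lambda)f\Psi,\qquad\omega_2'=(\lambda-e_2)g\Psi .
\]
The factors $e_1-\lambda$ and $\lambda-e_2$ are non-increasing and eventually negative. If the relevant factor is positive at $x$, we integrate over $(0,x)$, and otherwise over $(x,\infty)$. Either way $\omega_j(x)>0$.

For (c), let
\[
\omega_3=\frac{g\Psi}{f}\bigl(\lambda+A(m+\ell r)\bigr)=\tfrac12(u_0'\Psi'-u_0''\Psi)+\lambda\frac{g\Psi}f .
\]
Then $\omega_3(0+)=0$ and $d\omega_3=fg\Psi\,dm+\lambda q(g\Psi/f)\,dx$, so $\omega_3>0$.

For (d), let
\[
\omega_4=\Psi^2\bigl(\lambda(\Gamma-mT)-mAq^2\bigr)=\lambda(\Psi'^2+\lambda\Psi^2-mT\Psi^2)-m\omega_1^2 .
\]
Then $\omega_4(\infty)=0$ and
\[
d\omega_4=-2me_1Aq\Psi^2\,dx-(\lambda T\Psi^2+\omega_1^2)\,dm .
\]
This is non-positive on the half-line where $m\geq0$, so $\omega_4\geq0$ there.
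\end{proof}

\section{Energy analysis up to the bifurcation point}\label{s:energy}

In this section we show that $(u_0,0)$ minimises the energy among all centred configurations for as long as its Hessian is non-negative.

\begin{theorem}\label{t:energy}
There is a measurable function $c$, positive almost everywhere, such that every centred $(u,v)\in\cX$ satisfies
\begin{equation}\label{main}
E_{\alpha^*}(u,v)\geq E^0+\int_\R c(x)\sin^4\frac v2\,dx .
\end{equation}
For $\alpha\leq\alpha^*$, the front $(u_0,0)$ is the unique centred minimiser of $E_\alpha$. For $\alpha>\alpha^*$ it is not a centred minimiser.
\end{theorem}

The proof occupies the rest of this section. The energy is invariant under
\begin{equation}\label{reflect}
(u(x),v(x))\mapsto(2\pi-u(-x),v(-x)),
\end{equation}
so it is enough to estimate the contribution of $x>0$.

\subsection{The calibration}

Set $X=\cos^2(u/2)$, $B=\sin^2(v/2)$ and $\sigma=X-T$. At $\alpha=\alpha^*$ the energy density is
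\[
\mathcal L=\tfrac12(u'^2+v'^2)+2V,\qquad V=m(1-X)+mB(2X-1)-\lambda B(1-B).
\]
Its value on $(u_0,0)$ is $\mathcal L_0=2(mA+\ell^2AT)$. For any function $\Phi(x,X,B)$, completing squares gives
\begin{equation}\label{squares}
\begin{split}
\mathcal L-2\frac{d\Phi}{dx}={}&\tfrac12(u'+\Phi_X\sin u)^2+\tfrac12(v'-\Phi_B\sin v)^2\\
&+2\bigl[V-\Phi_x-X(1-X)\Phi_X^2-B(1-B)\Phi_B^2\bigr].
\end{split}
\end{equation}
We choose $\Phi=\ell\sigma+rB-\Theta$, where
\[
\Theta=\begin{cases}0,&\sigma\leq-TB,\\ kB(\sigma+TB),&-TB<\sigma<AB,\\ kB^2,&\sigma\geq AB,\end{cases}
\qquad k=\max\{r+\tfrac12\ell T,0\}.
\]
Equivalently, $\Theta=k\max\{0,\min\{B(\sigma+TB),B^2\}\}$. Along an $H^1$ path, $\Theta$ is therefore locally absolutely continuous on $(0,\infty)$, and \eqref{squares} holds almost everywhere with the partial derivatives of the expression in force.

Using \eqref{derivs} and the equation for $r'$, the square bracket in \eqref{squares} equals $\frac12\mathcal L_0+R$, where
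\begin{equation}\label{R}
R=\ell^2\sigma^2+2m\sigma B+\Gamma B^2+\Theta_x+X(1-X)\Theta_X(2\ell-\Theta_X)+B(1-B)\Theta_B(2r-\Theta_B).
\end{equation}
If $B=0$, then $R=\ell^2\sigma^2$.

\subsection{Positivity of the remainder}

\begin{lemma}\label{l:R}
For almost every $x>0$, the infimum of $R/B^2$ over $X\in[0,1]$ and $B\in(0,1]$ is positive.
\end{lemma}

\begin{proof}
\textbf{Case 1: $k=0$ or $\sigma\leq-TB$.}
Since $k'=0$ almost everywhere on $\{k=0\}$, we have $R=\ell^2\sigma^2+2m\sigma B+\Gamma B^2$. If $m\geq0$, Lemma~\ref{l:bounds}(a),(b),(d) give $\ell^2\Gamma>m^2$. If $m<0$ and $k=0$, then $r<0$, so (c) gives $\Gamma\geq\lambda>A|m|$, and again $\ell^2\Gamma>m^2$ by (a). In both situations $R\geq(\Gamma-m^2/\ell^2)B^2$. If $m<0$ and $\sigma\leq0$, then $R\geq\Gamma B^2$.

\medskip
From now on $k>0$. We write $\sigma=(s-T)B$ and introduce
\[
\mu=\frac m{\ell^2},\qquad\gamma=\frac\Gamma{\ell^2},\qquad\chi=\frac k\ell,\qquad\nu=\mu+A,\qquad y=\chi(1-B),\qquad D=\frac{T^2}2+\nu\Bigl(1-\frac T2\Bigr).
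\]
Then
\begin{equation}\label{scaled}
\frac r\ell=\chi-\frac T2,\qquad \frac q\ell=\chi+\frac T2,\qquad \frac{k'}{\ell^2}=\mu\Bigl(\frac T2-A\Bigr)+\frac T2-\gamma .
\end{equation}
By Lemma~\ref{l:bounds}(a),(b), we have $0<\nu\leq1$ and $0\leq y\leq\chi<1$.

\medskip\noindent
\textbf{Case 2: $s\geq1$.}
Here $\Theta=kB^2$, and
\[
\frac R{\ell^2B^2}=(s-T)^2+2\mu(s-T)+\mu\Bigl(\frac T2-A\Bigr)+\frac T2+4y\Bigl(y-\frac T2\Bigr).
\]
This increases with $s$, because $s-T\geq A>-\mu$. At $s=1$ it is at least $D-T^2/4\geq T^2/4$.

\medskip\noindent
\textbf{Case 3: $0<s<1$.}
The expansion in Appendix~\ref{app} gives
\begin{equation}\label{bern}
\frac R{\ell^2B^2}=(1-s)^2P_0+s(1-s)M+s^2P_1,
\end{equation}
where
\begin{equation}\label{coeffs}
\begin{split}
P_0&=\gamma+T^2-2\mu T+yT^2+\chi yAT+2y^2T^2,\\
P_1&=D+y(2-5T+T^2)+\chi yAT+2y^2(1+T^2),\\
M&=M_0+y(3\chi-5T+2T^2)+2\chi yAT+4y^2T^2,\\
M_0&=\gamma+T^2-2\mu T+D-(1-\chi)^2 .
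\end{split}
\end{equation}
By compactness of the range $(s,y)\in[0,1]\times[0,\chi]$, it suffices to prove that
\begin{equation}\label{goal}
P_0>0,\qquad P_1>0,\qquad M>-2\sqrt{P_0P_1}\qquad\text{for all }y\in[0,\chi].
\end{equation}
Since $2-5T+T^2\geq-2T$ and $\chi\geq y$,
\begin{equation}\label{first}
P_1\geq\nu\Bigl(1-\frac T2\Bigr)+\frac12(T-2y)^2>0,\qquad M\geq M_0+y(2T^2-5T)+3y^2 .
\end{equation}

\noindent
\textbf{Case 3(a): $m\leq0$.}
Now $\nu\leq A\leq1-T/2$, so $P_1\geq\nu^2$. Also $P_0\geq T^2$. Lemma~\ref{l:bounds}(c) reads
$\gamma>(\chi-T/2)^2-A(\mu+\chi-T/2)$. Inserting this and $\mu=\nu-A$ into $M_0$ yields
\[
M_0\geq\chi+\tfrac12T+\tfrac14T^2-\tfrac32\nu T\geq y+\tfrac34T^2-\tfrac32\nu T .
\]
As $1-5T+2T^2\geq-3T$, we conclude from \eqref{first} that
\[
M\geq3\bigl(y-\tfrac12T\bigr)^2-\tfrac32\nu T\geq-\tfrac32\sqrt{P_0P_1}.
\]

\noindent
\textbf{Case 3(b): $m>0$.}
Put $\eta=T-\mu=1-\nu\in[0,T)$ and $\tau=\gamma-\mu T$, so that $\gamma+T^2-2\mu T=\tau+\eta T$. Lemma~\ref{l:bounds}(d), together with $\lambda\leq\Gamma$ and $q/\ell>T/2$, gives $\tau>0$ and
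\[
(\mu T+\tau)\tau>\tfrac14\mu AT^2 .
\]
This forces $\tau>\frac14\mu AT$. Indeed, the left side would otherwise be at most $\frac14\mu AT^2\cdot\mu(1+A/4)$, and $\mu(1+A/4)\leq T(1+A)\leq1$. Using $\mu=T-\eta$, $\eta\leq T$ and $y\leq1$, we obtain
\begin{equation}\label{P0}
P_0>\tfrac14AT^2+\tfrac34\eta^2+3y^2T^2 .
\end{equation}
Next, $D=1-\frac12AT-\eta(1-\frac12T)$ and $1-(1-\chi)^2\geq2y-y^2$. Hence \eqref{first} gives
\[
M\geq-A\eta-\tfrac12AT+\tfrac12\eta T+y(2A^2-T)+2y^2\geq-A\eta-\tfrac12AT-\nu yT .
\]
The last step uses $\nu+\eta=1$ and $\frac12\eta T-\eta Ty+2y^2\geq\eta T(\frac12-y+2y^2)\geq0$.

Since $A\leq\nu\leq1$, \eqref{first} also gives $P_1\geq\max\{A^2,A/2,\nu^2/2\}$. Therefore
\[
-M\leq\sqrt{P_1}\,\bigl(\eta+T\sqrt{A/2}+\sqrt2\,yT\bigr)<\sqrt{P_1}\,\sqrt{\bigl(\tfrac43+2+\tfrac23\bigr)P_0}=2\sqrt{P_0P_1},
\]
by the Cauchy--Schwarz inequality and \eqref{P0}. This proves \eqref{goal}.
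\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:energy}]
Let $(u,v)$ be centred. As $x\downarrow0$ we have $\ell=O(1/x)$, $T=O(x^2)$, $r\to0$ and $X\leq(u-\pi)^2/4=o(x)$. Hence $\Phi\to0$ along the path. The same holds as $x\to\infty$, where $\ell$ and $r$ are bounded and $\sigma,B\to0$. Integrating \eqref{squares} gives
\[
\int_0^\infty(\mathcal L-\mathcal L_0)\,dx\geq2\int_0^\infty R\,dx .
\]
Lemma~\ref{l:R} and the symmetry \eqref{reflect} now yield \eqref{main}.

Suppose that $\alpha\leq\alpha^*$ and $E_\alpha(u,v)\leq E^0$. Since $E_\alpha\geq E_{\alpha^*}$, \eqref{main} forces $v\equiv0$. Then $R=\ell^2\sigma^2$ must vanish, so $\cos u=\cos u_0$, and hence $u=u_0$. If $\alpha>\alpha^*$, then $E_\alpha(u_0,\epsilon\Psi)=E^0-(\alpha-\alpha^*)\epsilon^2+O(\epsilon^4)<E^0$ for small $\epsilon\ne0$.
\end{proof}

\section{Bifurcation curve and stability}\label{s:pitch}

We now come to the main result. A front is called \emph{nonlinearly stable} if it is Lyapunov stable for \eqref{pde}, with the perturbation measured in $H^1$ and its time derivative in $L^2$. It is \emph{linearly unstable} if its Hessian has a negative eigenvalue.

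\begin{theorem}\label{t:pitch}
Let $m$ be any well~\eqref{well}, and put $N=m\Psi^2\sin u_0$. Then
\begin{equation}\label{K}
K:=\frac23\alpha^*\int_\R\Psi^4\,dx-\frac1{12}\int_\R m\cos u_0\,\Psi^4\,dx-\frac14\langle H^{-1}N,N\rangle>0,
\end{equation}
and $(u_0,0)$ undergoes a supercritical pitchfork bifurcation at $\alpha^*\in(0,1/2)$. More precisely, the following hold in a neighbourhood of $((u_0,0),\alpha^*)$ in $\cX\times\R$.
\begin{enumerate}
\item[(a)] For $\alpha\leq\alpha^*$ the only front is $(u_0,0)$. For $\alpha>\alpha^*$ there are exactly two more, $(u_\alpha,\pm v_\alpha)$. They are symmetric and satisfy, in $H^2$,
\[
u_\alpha=u_0+O(\alpha-\alpha^*),\qquad v_\alpha=\sqrt{\frac{\alpha-\alpha^*}K}\,\Psi+O\bigl((\alpha-\alpha^*)^{3/2}\bigr).
\]
\item[(b)] The front $(u_0,0)$ is nonlinearly stable for $\alpha<\alpha^*$ and linearly unstable for $\alpha>\alpha^*$. The fronts $(u_\alpha,\pm v_\alpha)$ are nonlinearly stable, and the lowest eigenvalue of their Hessian is $(4+o(1))(\alpha-\alpha^*)$.
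\end{enumerate}
\end{theorem}

For $m=1-\rho_0$, the number $K$ is the coefficient that appears as $c^{-2}$ in~\cite[Theorem~2]{BDL}.

\begin{proof}
Let $\mathbf F(\cdot\,;\alpha)$ be the $L^2$ gradient of $E_\alpha$. It is an analytic map from $(u_0,0)+H^2\times H^2$ to $L^2\times L^2$. By \eqref{ode}, fronts close to $(u_0,0)$ in $H^1$ are close to it in $H^2$. At $\alpha^*$, the derivative of $\mathbf F$ at $(u_0,0)$ has kernel spanned by $\mathbf W=(0,\Psi)$ and is positive definite on $\mathbf W^\perp$.

As in~\cite{BDL}, we make a Lyapunov--Schmidt reduction. The component of $\mathbf F=0$ orthogonal to $\mathbf W$ has a locally unique analytic solution
\[
\mathbf w(\epsilon,\alpha)=(u_0,0)+\epsilon\mathbf W+\mathbf V(\epsilon,\alpha),\qquad\mathbf V\perp\mathbf W .
\]
Here $\mathbf V=O(\epsilon^2)$, because $\mathbf W$ is an eigenvector of the Hessian for every $\alpha$. By uniqueness and the symmetry \eqref{reflect}, $\mathbf w$ is symmetric, and in particular centred. By the symmetry $v\mapsto-v$, its first component is even in $\epsilon$ and its second is odd. The terms of order $\epsilon^2$ give $\mathbf V=\frac12\epsilon^2(H^{-1}N,0)+O(\epsilon^3)$.

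The reduced energy $\mathcal E(\epsilon,\alpha)=E_\alpha(\mathbf w(\epsilon,\alpha))$ is even in $\epsilon$ and satisfies $\mathbf F(\mathbf w;\alpha)=\mathcal E_\epsilon\mathbf W$. Taylor expansion yields
\[
\mathcal E=E^0-(\alpha-\alpha^*)\epsilon^2+\tfrac12K\epsilon^4+O\bigl(|\alpha-\alpha^*|\epsilon^4+\epsilon^6\bigr).
\]
Apply \eqref{main} to $\mathbf w(\epsilon,\alpha^*)$, divide by $\epsilon^4$ and use Fatou's lemma. This gives
\[
\tfrac12K\geq\tfrac1{16}\int c\,\Psi^4\,dx>0 .
\]
By the implicit function theorem applied to $\mathcal E_\epsilon/\epsilon$, the solutions of $\mathcal E_\epsilon=0$ with $\epsilon\neq0$ form one even curve $\alpha=\alpha^*+K\epsilon^2+O(\epsilon^4)$. This proves (a).

Along this curve the Hessian $\mathcal H$ has one simple eigenvalue near zero, with eigenvector $\mathbf W+o(1)$. The rest of its spectrum is positive and bounded away from zero. Differentiating $\mathbf F(\mathbf w;\alpha)=\mathcal E_\epsilon\mathbf W$ at fixed $\alpha$ gives $\mathcal H\mathbf w_\epsilon=\mathcal E_{\epsilon\epsilon}\mathbf W$. Pairing with the eigenvector shows that the small eigenvalue is
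\[
(1+o(1))\mathcal E_{\epsilon\epsilon}=(4+o(1))(\alpha-\alpha^*)>0 .
\]
So the Hessian is coercive on $H^1\times H^1$, as it is at $(u_0,0)$ for $\alpha<\alpha^*$.

Stability now follows by the usual energy argument (cf.~\cite{HPW}). The nonlinearity in \eqref{pde} is globally Lipschitz, so solutions exist globally, are continuous in the energy space, and conserve $E_\alpha+\frac12\int(u_t^2+v_t^2)\,dx$. Near the front, the excess of this quantity is comparable to the squared norm of the perturbation, which therefore stays small. Finally, $\lambda-2\alpha$ is a negative eigenvalue at $(u_0,0)$ when $\alpha>\alpha^*$.
\end{proof}

\section{Existence beyond the bifurcation point}\label{s:global}

The next theorem provides fronts with $v\neq0$ in the whole remaining range of the coupling.

\begin{theorem}\label{t:global}
For every $\alpha\in(\alpha^*,1/2)$, the minimum of $E_\alpha$ over centred configurations is attained by a pair of symmetric fronts $(u,\pm v)$ with $0<v<\pi$ on $\R$ and $\pi<u<2\pi$ on $(0,\infty)$. For $\alpha$ close to $\alpha^*$, the only centred minimisers are the fronts $(u_\alpha,\pm v_\alpha)$ of Theorem~\ref{t:pitch}.
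\end{theorem}

The point of the proof is to prevent the two kinks from escaping to infinity in opposite directions. We work on $x>0$ with $p=(w,z)=(u-\pi,\pi-v)$ and
\[
G(p)=\int_0^\infty\tfrac12|p'|^2+m(1-\cos w\cos z)-\alpha\sin^2z\;dx .
\]
The Euler--Lagrange equations are again \eqref{ode}, now for $(w,z)$. Let $\mathcal G$ be the infimum of $G$ subject to $w(0)=0$ and $p-(\pi,\pi)\in H^1$. The infimum of $E_\alpha$ over centred configurations is $2\mathcal G$.

Applying $\arccos\circ\cos$ to each component folds a path into the square $S=[0,\pi]^2$ without changing $G$. We have
\begin{equation}\label{coerc}
\sin^2z\leq2(1-\cos w\cos z).
\end{equation}
So for large $x$, the potential on $S$ is comparable to the squared distance to the two corners $(0,0)$ and $(\pi,\pi)$.

We use the following special case of~\cite[Theorem~3]{MS}. If $U\geq0$ is continuous on $S$ and has exactly two zeros, then $\int_\R\frac12|p'|^2+U(p)\,dx$ has a minimiser among the paths in $S$ joining them.

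\begin{lemma}\label{l:compact}
Let $0<\alpha<1/2$. Every minimising sequence for $\mathcal G$ with values in $S$ has a subsequence that converges in $H^1$ to a minimiser.
\end{lemma}

\begin{proof}
A subsequence $p_n$ converges locally uniformly, and weakly in $H^1_{\rm loc}$, to a path $p$ of finite energy. Compactly supported variations show that $p$ solves \eqref{ode}. It tends to one of the two corners, with the difference in $H^1$.

Suppose that $p\to(0,0)$. Let $\bar p=(\bar w,\bar z)$ be a minimising connection on $\R$ from $(0,0)$ to $(\pi,\pi)$ for the potential with $m\equiv1$, and let $\bar{\mathcal G}$ be its energy. Split $G(p_n)$ at $x=L$, and let first $n\to\infty$ and then $L\to\infty$. Since $m\to1$ and $p(L)\to(0,0)$, we get
\begin{equation}\label{split}
\mathcal G\geq G(p)+\bar{\mathcal G}.
\end{equation}
We construct a path with less energy.

By folding, $\bar p$ is also minimal among paths in $\R^2$. It therefore solves the homogeneous equations, and its components are positive. By \eqref{decay}, as $\xi\to-\infty$,
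\[
\bar w'(\xi)/\bar w(\xi)\to1,\qquad\bar z'(\xi)/\bar z(\xi)\to\sqrt{1-2\alpha},\qquad\text{so}\quad\bar w(\xi+1)=o(\bar z(\xi)).
\]
The function $\zeta=\arccos(\cos w\cos z)$ satisfies $|\zeta'|\leq|p'|$ and $\sin^2\zeta\geq\sin^2z$. Hence $G(0,\zeta)\leq G(p)$. If $p\not\equiv(0,0)$, then $p$ does not vanish on any interval, and we choose a large $x_*$ with $\zeta(x_*)>0$ and a very negative $\xi$ with $\bar z(\xi)=\zeta(x_*)$. If $p\equiv(0,0)$, we take $x_*=0$ and any very negative $\xi$.

Follow $(0,\zeta)$ on $[0,x_*]$. Continue with the translate of $\bar p|_{[\xi,\infty)}$, after replacing $\bar w$ on $[\xi,\xi+1]$ by the linear function from $0$ to $\bar w(\xi+1)$. The discarded tail of $(0,\zeta)$ has non-negative energy. The discarded tail of $\bar p$ has energy at least $c_1\bar z(\xi)^2$ for some $c_1>0$. The linear interpolation costs $O(\bar w(\xi+1)^2)$. Since $m\leq1$, the new path has energy at most
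\[
G(p)+\bar{\mathcal G}-(c_1-o(1))\bar z(\xi)^2,
\]
which contradicts \eqref{split}.

So $p\to(\pi,\pi)$, and $p$ is a minimiser by lower semicontinuity. The energies of $p_n$ on $(0,L)$ and on $(L,\infty)$ then converge separately. The first fact gives strong convergence in $H^1(0,L)$. For large $L$ and $n$, the second keeps $p_n$ near $(\pi,\pi)$ on $(L,\infty)$ and makes $p_n-(\pi,\pi)$ small in $H^1(L,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:global}]
Lemma~\ref{l:compact} gives a minimiser with values in $S$. It solves \eqref{ode} with $w(0)=0$ and the natural condition $z'(0)=0$, so it extends to a symmetric front. By Theorem~\ref{t:energy}, its energy is below $E^0$, whereas every centred $(u,0)$ has energy at least $E^0$. Thus $z\not\equiv\pi$. A component that touches $0$ or $\pi$ with zero derivative is constant. Hence $0<z<\pi$ for $x\geq0$ and $0<w<\pi$ for $x>0$. Applying this to the folded version of an arbitrary minimiser shows that every minimiser of $G$ takes values in $S$, up to the sign of $v$.

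Now let $\alpha_n\downarrow\alpha^*$, with minimisers $p_n$ in $S$. Their energies are at most $E^0/2$, so $\int\sin^2z_n\,dx$ is bounded by \eqref{coerc}. They therefore form a minimising sequence at $\alpha^*$. By Lemma~\ref{l:compact} and Theorem~\ref{t:energy}, the corresponding fronts converge to $(u_0,0)$ in $\cX$. For large $n$ they are thus among the fronts of Theorem~\ref{t:pitch}. Each half of a centred minimiser minimises $G$, and continuity of $v$ at $0$ forces the same sign on both halves.
\end{proof}

\section{Further fronts and loss of stability for a narrow well}\label{s:narrow}

We finally show that the centring condition in Theorem~\ref{t:energy} cannot be dropped, and that the stability in Theorem~\ref{t:pitch} does not extend to all the fronts of Theorem~\ref{t:global}.

\begin{theorem}\label{t:narrow}
Let $m=1-d\rho_0$ with $d>0$ fixed. Then $\alpha^*=(\frac12+o(1))d\Delta$ as $\Delta\to0$. Fix $\beta>0$ and put $\alpha=\frac12\beta d\Delta$. The following hold for all sufficiently small $\Delta$.
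\begin{enumerate}
\item[(a)] If $0.95\leq\beta<1$, then $\alpha<\alpha^*$, and there is a front with $v(0)\neq0$ and $u(0)\ne\pi$. It is a local minimiser of $E_\alpha$ in $\cX$ and its energy is less than $E^0$.
\item[(b)] If $d\leq1$ and $\beta=40$, then $\alpha^*<\alpha<1/2$, and the fronts of Theorem~\ref{t:global} are linearly unstable.
\end{enumerate}
\end{theorem}

The proof makes rigorous a reduction to the positions of the two kinks, of the kind used in~\cite{BKK,McS}. Put $\varepsilon=d\Delta$ and
\[
J(s)=\tanh^2s\,\Bigl(1+\frac{2s}{\sinh2s}\Bigr),\qquad F_\beta(a,b)=\tanh^2a+\tanh^2b-\beta J\Bigl(\frac{a-b}2\Bigr).
\]
We need only that $0\leq J(s)\leq2\tanh^2s$, that $J(\pm\infty)=1$, and that $J(2)=1.065\ldots>1.06$.

\begin{lemma}\label{l:reduce}
Let $\Delta\to0$ along a sequence. Take configurations in $\cX$ with $E_\alpha\leq8$ for which $\theta(0)$ and $\psi(0)$ stay in a compact subset of $(0,2\pi)$. Along a subsequence, $(\theta,\psi)\to(\kappa_a,\kappa_b)$ in $H^1$ for some $a,b\in\R$, and
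\begin{equation}\label{gamma}
E_\alpha\geq8-4\varepsilon+2\varepsilon F_\beta(a,b)+o(\varepsilon).
\end{equation}
For the fixed pair $(\theta,\psi)=(\kappa_a,\kappa_b)$, we have $E_\alpha<8$ and equality holds in \eqref{gamma}.
\end{lemma}

\begin{proof}
Let
\[
\mathcal S(\theta)=\int\tfrac12\theta'^2+1-\cos\theta\;dx=8+\tfrac12\int\bigl(\theta'-2\sin\tfrac\theta2\bigr)^2dx .
\]
Then
\begin{equation}\label{twoE}
2E_\alpha=\mathcal S(\theta)+\mathcal S(\psi)-d\int_{-\Delta}^\Delta(2-\cos\theta-\cos\psi)\,dx-\beta\varepsilon\int\sin^2v\,dx .
\end{equation}
By \eqref{coerc}, the right side is at least $(1-2\alpha)(\mathcal S(\theta)+\mathcal S(\psi))-8\varepsilon$. Hence $\mathcal S(\theta)$ and $\mathcal S(\psi)$ are $8+O(\varepsilon)$. So $\theta'-2\sin(\theta/2)\to0$ in $L^2$, and along a subsequence $\theta$ converges locally uniformly to a kink. Convergence of $\mathcal S$ upgrades this to convergence in $H^1$, as in Lemma~\ref{l:compact}. The same applies to $\psi$.

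For the limiting pair, $1-\cos\kappa_a(0)=2\sech^2a$. With $s=(a-b)/2$, we also have
\[
\sin v=\tanh s\,\bigl(\sech(x+a)+\sech(x+b)\bigr),\qquad\int\sin^2v\,dx=4J(s).
\]
Substituting into \eqref{twoE} and using $\mathcal S\geq8$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:narrow}]
By Theorem~\ref{t:energy}, $E^0\leq E_\alpha(\kappa_0,0)<8$. Lemma~\ref{l:reduce} then gives $u_0\to\kappa_0$ in $H^1$ and $E^0=8-4\varepsilon+o(\varepsilon)$. Since $m\cos u_0-\cos\kappa_0\to0$ in $L^1+L^\infty$, the quadratic forms of $H$ converge in norm on $H^1$, and $\Psi\to2^{-1/2}\sech x$ in $H^1$. By \eqref{e12}, $e_1=d\cdot A(\Delta)\rho_0$. So \eqref{lambda} gives $\lambda=(1+o(1))\varepsilon$, which is the claim about $\alpha^*$.

\medskip
(a) We have $F_\beta(4,0)<1-1.06\beta<0$. The lower limit of $F_\beta$ is at least $2-2\beta$ when $|a|$ and $|b|$ both tend to infinity, and at least $1-\beta$ when one tends to infinity and the other stays bounded. Choose $L>4$ with $F_\beta>0$ on the boundary of $[-L,L]^2$. We minimise $E_\alpha$ subject to
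\[
\theta(0),\,\psi(0)\in[\kappa_0(-L),\kappa_0(L)].
\]

Along a minimising sequence we may assume $E_\alpha\leq8$, so that
\[
\int2\bigl|\sin\tfrac\theta2\bigr||\theta'|\,dx\leq\mathcal S(\theta)\leq8+O(\varepsilon).
\]
A single crossing of $[0,2\pi]$ already contributes $8$ to this integral. For small $\Delta$, the function $\theta$ thus stays in a fixed compact subset of $(-2\pi,2\pi)$ for $x\leq0$, and of $(0,4\pi)$ for $x\geq0$. The same holds for $\psi$, so the sequence is bounded in $\cX$. The energy density is non-negative for $|x|>\Delta$, and lower semicontinuity gives a minimiser.

By Lemma~\ref{l:reduce}, its energy is at most $8-4\varepsilon+2\varepsilon F_\beta(4,0)+o(\varepsilon)<E^0$. Every limit $(a,b)$ of these minimisers as $\Delta\to0$ has $F_\beta(a,b)<0$, so $|a|,|b|<L$ and $a\neq b$. For small $\Delta$ the constraint is therefore inactive and $v(0)\neq0$. Theorem~\ref{t:energy} shows that $u(0)\neq\pi$.

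\medskip
(b) Take a front from Theorem~\ref{t:global} with $v>0$, in the variables $(w,z)$ of Section~\ref{s:global}, and put $z_0=z(0)>0$. We claim that $\liminf_{\Delta\to0}\cos z_0>0$. Otherwise $\limsup v(0)\leq\pi/2$ along a sequence. Lemma~\ref{l:reduce} then gives a limit $(a,b)=(s,-s)$ with $\tanh^2s=\lim\sin^2(v(0)/2)\leq\frac12$. Hence $J(s)\leq1$ and
\[
F_{40}(s,-s)\geq-40>2-42.4>F_{40}(2,-2).
\]
This contradicts minimality, since $(\kappa_2,\kappa_{-2})$ is centred.

Conservation of the spatial Hamiltonian for $x>\Delta$, together with \eqref{coerc}, gives
\[
(1-2\alpha)\sin^2z\leq w'^2+z'^2\leq4\qquad\text{at }x=\Delta .
\]
On $[0,\Delta]$ we have $|w''|\leq w$, $|z''|\leq2z$ and $w(0)=z'(0)=0$. So
\[
z=z_0(1+O(\Delta^2)),\qquad z'=O(\Delta z_0),\qquad w(\Delta)=\Delta w'(\Delta)(1+O(\Delta^2)).
\]
It follows that $c_2z_0\leq w'(\Delta)\leq2$. Here and below the constants are positive and independent of $\Delta$. Since $m=1-d\geq0$ and $\cos w>0$ on $[0,\Delta)$, we also have $z''\geq-2\alpha z$ there, so $z'(\Delta)\geq-C\Delta^2z_0$. Therefore, at $x=\Delta$,
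\[
-(\cos u\cos v)'=w'\sin w\cos z+z'\cos w\sin z\geq(c_3\Delta-C'\Delta^2)z_0^2>0 .
\]
Differentiate \eqref{ode} in the sense of distributions and pair the result with $(u',v')\in H^1\times H^1$. The second variation of $E_\alpha$ in this direction equals
\[
\int_\R(\cos u\cos v)'\,dm=2d\cdot(\cos u\cos v)'(\Delta)<0 .
\]
The essential spectrum of the Hessian is $[1-2\alpha,\infty)$, so there is a negative eigenvalue.
\end{proof}

\section{Discussion}\label{s:disc}

The local bifurcation observed in~\cite{BDL} is now established for the entire parameter range $d,\Delta>0$, $\delta\geq0$, and for every even monotone well. It is always supercritical, and stability passes to the new fronts. Among centred configurations, the linear threshold $\alpha^*$ is also the exact threshold for energy minimality, and the minimiser passes continuously onto the bifurcating branch. Without centring the picture is different. For a narrow well, a state with one kink near the well and the other bound to it from outside has lower energy before $\alpha^*$ is reached.

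Two questions remain open. First, we have not shown that the pair in Theorem~\ref{t:global} is unique away from $\alpha^*$, or that these pairs form a single curve. Nor does the energy inequality exclude symmetric fronts that are not minimisers. Secondly, Theorem~\ref{t:narrow}(b) points to a secondary bifurcation that breaks the symmetry \eqref{reflect}. It would be interesting to know for which wells it occurs, and whether it connects to the fronts of Theorem~\ref{t:narrow}(a).

\appendix
\section{Expansion of the remainder}\label{app}

Here we derive \eqref{bern} and \eqref{coeffs}. In Case~3 of Lemma~\ref{l:R} we have $\Theta=kB(X-T(1-B))$ and $X=(1-B)T+Bs$. Thus
\[
\Theta_x=k'sB^2-2k\ell ATB(1-B),\qquad\Theta_X=kB,\qquad\Theta_B=kB(s+T),
\]
and
\[
X(1-X)=(1-B)AT+Bs(1-s)+B(1-B)(s-T)^2 .
\]
Insert these into \eqref{R}, and use \eqref{scaled} and $\chi B=\chi-y$. This gives
\begin{align*}
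\frac R{\ell^2B^2}={}&(s-T)^2+2\mu(s-T)+\gamma(1-s)+s\Bigl[\mu\Bigl(\frac T2-A\Bigr)+\frac T2\Bigr]\\
&+(2\chi-\chi^2+\chi y)s(1-s)+2y(s-T)^2-\chi yAT\\
&+y(s+T)(2\chi-T)-2y(\chi-y)(s^2+T^2).
\end{align*}
The right side is a quadratic polynomial in $s$. Its values at $s=0$ and $s=1$ are $P_0$ and $P_1$, and its leading coefficient is
\[
(1-\chi)^2+y(2-3\chi)+2y^2=P_0+P_1-M .
\]
These three facts determine the polynomial and prove \eqref{bern}.

\end{document}
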